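\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lv}{\mathfrak{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Stochastic equations with an arbitrary L\'evy measure]
{Maximal $L_p$-regularity for stochastic parabolic integro-differential
equations with an arbitrary L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
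The Cauchy problem for a parabolic equation with jump noise is studied when the
operator is an arbitrary L\'evy generator, possibly random and only measurable
in time. Maximal $L_p$-regularity is proved for $1<p<\infty$ under one lower
bound on time integrals of the real part of the symbol. For nonrandom operators
this bound is also necessary. No regular variation, scaling or symmetry of the
L\'evy measure is required, and the constants do not depend on the dimension.
It is also shown that a quotient of two L\'evy exponents is an $L_p$ Fourier
multiplier if and only if it is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lv$ be the cone of L\'evy exponents on $\R^d$, that is, of functions
\begin{equation}\label{LK}
\psi(\xi)=c+\xi\cdot a\xi-ib\cdot\xi
+\int\left[1-e^{i\xi\cdot y}+i1_{|y|\le1}\,\xi\cdot y\right]\nu(dy),
\end{equation}
where $c\ge0$, $b\in\R^d$, $a$ is a nonnegative definite matrix, and $\nu$ is a
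measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|y|^2)d\nu<\infty$. Those with
$c=0$ form the cone $\Lv_0$. For $\psi\in\Lv_0$ the operator
\[
-\psi(D)v=a^{ij}\partial_{ij}v+b\cdot\nabla v
+\int\left[v(\cdot+y)-v-1_{|y|\le1}\,y\cdot\nabla v\right]\nu(dy)
\]
generates a L\'evy process.

Fix a complete probability space $(\Omega,\mathcal F,\mathbf P)$ with a filtration
$(\mathcal F_t)$ satisfying the usual conditions, and a $\sigma$-finite measure
space $(U,\mathcal U,\Pi)$. Let $N(dt,dz)$ be an $(\mathcal F_t)$-Poisson measure
with compensator $\Pi(dz)dt$, and put $\tilde N=N-\Pi(dz)dt$. We study the problem
\begin{equation}\label{eq}
du=\left[L_tu-\lambda u+f\right]dt+\int_U\Phi(t,x,z)\tilde N(dt,dz),
\qquad u(0)=g,
\end{equation}
in $E=[0,T]\times\R^d$. Here $\lambda\ge0$ and $L_t=-\psi_t(D)$, where
$\psi_t\in\Lv_0$ may depend on $\omega$. Smoothness is measured in the spaces
$H^s_p=(1+\phi(D))^{-s}L_p$ of a real exponent $\phi\in\Lv_0$. Our structural
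assumption is that for some $\kappa>0$
\begin{equation}\label{introA}
\int_r^t\left[\lambda+\re\psi_\ell(\xi)\right]d\ell\ge\kappa(t-r)\phi(\xi)-1,
\qquad 0\le r\le t\le T,\ \xi\in\R^d.
\end{equation}
We prove that \eqref{eq} then has a unique solution, and that
\begin{equation}\label{introest}
|\phi(D)u|_{\bH^s_p(E)}\le C(p,\kappa)\Big[|f|_{\bH^s_p(E)}
+|g|_{\bB^{s+1-1/p}_{pp}}+|\Phi|_{\bB^{s+1-1/p}_{p,pp}(E)}
+|\Phi|_{\bH^{s+1/2}_{2,p}(E)}\Big],
\end{equation}
the last term being absent for $1<p<2$. Conversely, for nonrandom $\psi_t$, such
an estimate for one value of $p$ implies \eqref{introA}.

The starting point is the work of Mikulevi\v cius and Phonsom \cite{MP}. They
solved \eqref{eq} in these spaces for a fixed pure jump exponent $\psi$ and
$\phi=\re\psi$. They assumed that $r\mapsto\nu(|y|>r)^{-1}$ is continuous and
O-regularly varying at zero and infinity, that its indices lie in prescribed
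ranges, and that the rescalings of $\nu$ are uniformly nondegenerate. For a fixed
$\psi$ and $\phi=\re\psi$, condition \eqref{introA} always holds with $\kappa=1$.
Hence \eqref{introest} is true for every L\'evy measure. The theorem of \cite{MP}
also bounds $Lu$, uniformly in $T$ and $\lambda$. We show that this is possible
exactly when $|\im\psi|\le K\re\psi$ for some $K$.

For $\Phi=0$, measures comparable to stable ones were treated by Zhang \cite{Zh},
and generators of additive processes by Kim, Kim and Kim \cite{KKK} and Choi and
Kim \cite{CK}. Dong and Ryu \cite{DR} recently proved the $L_p(E)$ estimate for
time-measurable and possibly very singular measures of a fixed order
$\sigma\in(0,2)$; see Example \ref{exDR}. All these papers make a scaling
hypothesis. So do \cite{JSS,CKP}, which allow coefficients depending on $x$, a
case not considered here. For a fixed symmetric or sectorial $\psi$, semigroup
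theory gives maximal regularity without scaling, in the scale generated by $L$
itself. See \cite{La,We}, \cite{EGH} for quantitative bounds, and \cite{NVW,BH}
for stochastic convolutions. Those results do not identify the domain of a
nonsymmetric $L$ with $H^1_p$, and they do not cover nonsectorial or
time-measurable exponents.

To identify domains we prove that
\begin{equation}\label{introq}
|\chi/\psi|_{\cM_p}\le C(p)\sup|\chi/\psi|\qquad\text{for all }\chi,\psi\in\Lv,
\end{equation}
where $\cM_p$ is the space of $L_p$ Fourier multipliers. When $\chi$, $\psi$ and
$\psi-\chi$ are real L\'evy exponents, the quotient is a multiplier by the
theorem of Ba\~nuelos and Bogdan \cite{BB,BBB}, with a better constant than ours.
The questions of nonsymmetric symbols, and of conditions on the quotient alone,
were raised in \cite{BBB}. A class of nonsymmetric symbols was found in \cite{BW}.

Our operators need not have Calder\'on--Zygmund kernels. Instead we perturb
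$\psi$ to $\psi+\zeta\chi$. For $\zeta\ge0$ this is a L\'evy exponent, so its
imaginary powers are bounded on every $L_p$, $1<p<\infty$. For small complex
$\zeta$, Plancherel's theorem gives a bound on $L_2$. Interpolation in a disc
slit along a radius then bounds the derivative at $\zeta=0$, from which the
required operator is recovered. The tools in this argument are known. The bound
for imaginary powers is the transference of Coifman and Weiss \cite{CW}, as used
by Cowling \cite{Co}. Interpolation between real and complex parameters goes back
to Stein's proof of analyticity of symmetric Markov semigroups \cite{St70}. The
removal of a L\'evy operator by a random translation is the device of Krylov and
Priola \cite{KP}; see also \cite{Zh}.

Section 2 contains the statements and examples. The interpolation lemma, the proof
of \eqref{introq} and a square function estimate are in Section 3. Section 4
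compares the function spaces with each other and with those of \cite{MP}.
Section 5 treats the Cauchy problem, and the Appendix recalls the stochastic
integral.

\section{Notation, function spaces, main results and examples}

\subsection{Notation}

Functions are complex valued, $\hat v(\xi)=\int e^{-i\xi\cdot x}v(x)dx$, and
$m(D)$ is the operator with symbol $m$. We write $|v|_p$ for the norm in
$L_p=L_p(\R^d)$, and $\tau_yv=v(\cdot+y)$. Throughout, $1<p,q<\infty$.

The norm $|m|_{\cM_p}$ is that of $m(D)$ on $L_p$. It is at least $|m|_\infty$,
it is unchanged when $p$ is replaced by $p'=p/(p-1)$, and it is lower
semicontinuous under bounded a.e.\ convergence. By the Marcinkiewicz--Zygmund
theorem, $m(D)$ has the same norm on $L_p(\R^d;V)$ for a Hilbert space $V$.

Let $W^j_p$, $j\in\mathbf Z$, be the Sobolev spaces, and let $W^{-\infty}_p$ be
their union. Put $\|\psi\|=\sup_{|\xi|\le1}|\psi(\xi)|$. In \eqref{LK}, the sum
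$c+|a|+|b|+\int(1\wedge|y|^2)d\nu$ is at most $C(d)\|\psi\|$. Therefore
\begin{equation}\label{crude}
|\psi(\xi)|\le C\|\psi\|(1+|\xi|^2),\qquad
|\psi(D)v|_{W^j_p}\le C\|\psi\|\,|v|_{W^{j+2}_p}.
\end{equation}
These bounds depend on $d$, but they are used only qualitatively.

For a weight $w$ on $\R$, the space $L_q(w;L_p)$ has the norm
$(\int_0^T|f(t)|_p^q\,w(t)dt)^{1/q}$. As usual, $A_q$ is the Muckenhoupt class on
$\R$ and $[w]_{A_q}$ is the characteristic of $w$.

\subsection{Function spaces}

Fix a real $\phi\in\Lv_0$, not identically zero, and let $J=1+\phi(D)$. For $s>0$,
\[
J^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}e^{-t\phi(D)}dt
\]
is convolution with a probability measure. Together with \eqref{crude}, this
defines a group $J^s$, $s\in\R$, of operators on $W^{-\infty}_p$. Following
\cite{FJS}, set
\[
H^s_p=H^{\phi;s}_p=J^{-s}L_p,\qquad |v|_{H^s_p}=|J^sv|_p .
\]
The Schwartz space $\mathcal S$ is dense in $H^s_p$. The Besov space
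$B^{s+1-1/p}_{pp}$ consists of the $v\in H^s_p$ with finite norm
\begin{equation}\label{besov}
|v|_{B^{s+1-1/p}_{pp}}=|J^sv|_p+
\left(\int_0^\infty\big|\phi(D)e^{-t\phi(D)}J^sv\big|_p^p\,dt\right)^{1/p}.
\end{equation}
Under the assumptions of \cite{MP} it is the Besov space used there
(Proposition \ref{spaces}). For functions of $(x,z)$ we put
\[
H^s_{p,p}=L_p(U;H^s_p),\qquad B^s_{p,pp}=L_p(U;B^s_{pp}),\qquad
H^s_{2,p}=J^{-s}L_p(\R^d;L_2(U)).
\]

Blackboard letters denote spaces of random functions. Thus $\bH^s_p$ and
$\bB^s_{pp}$ consist of the $\mathcal F_0$-measurable elements of
$L_p(\Omega;H^s_p)$ and $L_p(\Omega;B^s_{pp})$. The space $\bH^s_p(E)$ consists of
the progressively measurable elements of $L_p(\Omega\times(0,T);H^s_p)$. The
spaces $\bH^s_{p,p}(E)$, $\bH^s_{2,p}(E)$ and $\bB^s_{p,pp}(E)$ are defined
likewise, and we always take predictable representatives of their elements. We
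write $\bL$ for $\bH^0$.

\subsection{Main results}

Let $0<T<\infty$ and $\lambda\ge0$. A family $\psi_t(\omega,\cdot)\in\Lv_0$ is
\emph{admissible} if $\psi_t(\xi)$ is progressively measurable for each $\xi$, and
$\int_0^T\|\psi_t\|dt<\infty$ for each $\omega$. Given $\chi\in\Lv_0$ and
$\kappa>0$, we consider the following condition.

\medskip
\noindent$\mathbf A(\chi,\kappa)$. Almost surely, for all $0\le r\le t\le T$ and
$\xi\in\R^d$,
\[
\int_r^t\left[\lambda+\re\psi_\ell(\xi)\right]d\ell\ge\kappa(t-r)|\chi(\xi)|-1 .
\]

A \emph{solution} of \eqref{eq} is an adapted c\`adl\`ag $H^s_p$-valued process
$u$ such that a.s., for all $t\le T$,
\[
u(t)=g+\int_0^t\left[L_ru-\lambda u+f\right]dr+\int_0^t\!\int_U\Phi\,\tilde N(dr,dz)
\]
in $W^{-\infty}_p$. The first integral exists by \eqref{crude}. The second is
defined in the Appendix.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $s\in\R$. Let $\psi_t$ be admissible and satisfy
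$\mathbf A(\phi,\kappa)$. Let $f\in\bH^s_p(E)$, $g\in\bB^{s+1-1/p}_{pp}$ and
$\Phi\in\bB^{s+1-1/p}_{p,pp}(E)$. If $p\ge2$, let also
$\Phi\in\bH^{s+1/2}_{2,p}(E)$. Then \eqref{eq} has a unique solution $u$, and
$u\in\bH^{s+1}_p(E)$. With $\rho=T\wedge\lambda^{-1}$ and a constant $C$ depending
only on $p$,
\begin{align}
|\phi(D)u|_{\bH^s_p(E)}\le C\Big[&\kappa^{-1}|f|_{\bH^s_p(E)}
+\kappa^{-1/p}|g|_{\bB^{s+1-1/p}_{pp}}\label{top}\\
&+\kappa^{-1/p}|\Phi|_{\bB^{s+1-1/p}_{p,pp}(E)}
+\kappa^{-1/2}|\Phi|_{\bH^{s+1/2}_{2,p}(E)}\Big],\notag\\
|u|_{\bH^s_p(E)}\le C\Big[&\rho|f|_{\bH^s_p(E)}+\rho^{1/p}|g|_{\bH^s_p}\label{low}\\
&+\rho^{1/p}|\Phi|_{\bH^s_{p,p}(E)}+\rho^{1/2}|\Phi|_{\bH^s_{2,p}(E)}\Big].\notag
\end{align}
For $p<2$ the last term in each bracket is omitted. If in addition
$|\psi_t|\le K\phi+K_0$ for all $t,\omega$, with constants $K,K_0\ge0$, then
\begin{equation}\label{Lu}
|Lu|_{\bH^s_p(E)}\le C\left[K|\phi(D)u|_{\bH^s_p(E)}+K_0|u|_{\bH^s_p(E)}\right].
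\end{equation}
\end{theorem}

The next theorem shows that condition $\mathbf A$ cannot be weakened for nonrandom
exponents. We write $R_\lambda f$ for the solution with $g=0$ and $\Phi=0$; it is
given explicitly in Section \ref{smooth}.

\begin{theorem}\label{det}
Let $\psi_t$ be admissible and nonrandom, $\chi\in\Lv_0$, and $1<p,q<\infty$.

\textup{(i)} If $\mathbf A(\chi,\kappa)$ holds, then for every $w\in A_q$ and
$f\in L_q(w;L_p)$,
\[
|\chi(D)R_\lambda f|_{L_q(w;L_p)}\le C(p,q,[w]_{A_q})\,\kappa^{-1}|f|_{L_q(w;L_p)}.
\]

\textup{(ii)} If $\chi(D)R_\lambda$ is bounded on $L_q(0,T;L_p)$ with norm at most
$M>0$, then $\mathbf A(\chi,1/(2eM))$ holds.
\end{theorem}

In particular, boundedness of $\chi(D)R_\lambda$ on $L_q(0,T;L_p)$ does not depend
on $p$ and $q$. There is a stationary counterpart.

\begin{theorem}\label{quot}
Let $\chi,\psi\in\Lv$ and $|\chi|\le K|\psi|$ on $\R^d$. Then for $1<p<\infty$,
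\[
\Big|\frac\chi\psi1_{\psi\ne0}\Big|_{\cM_p}\le C(p)K,\qquad
|\chi(D)v|_p\le C(p)K|\psi(D)v|_p,\quad v\in W^2_p.
\]
\end{theorem}

In the setting of \cite{MP} we obtain a complete answer.

\begin{corollary}\label{cor}
Let $\psi_t=\psi\in\Lv_0$ be nonrandom and independent of $t$, and let
$\phi=\re\psi\not\equiv0$. Then Theorem \ref{main} applies with $\kappa=1$. For
given $T$ and $\lambda$, the norm $|Lu|_{\bH^s_p(E)}$ is bounded by a constant
times the bracket in \eqref{top} if and only if $|\im\psi|\le K(1+\re\psi)$ for
some $K$. The constant can be chosen independent of $T$ and $\lambda$ if and only
if $|\im\psi|\le K\re\psi$ for some $K$.
\end{corollary}

The assumptions of \cite{MP} imply $|\im\psi|\le K\re\psi$, by Lemmas 4 and 13
there. So Corollary \ref{cor} contains the main theorem of \cite{MP}.

\begin{remark}
We do not determine the best dependence of the constants on $p$. Muckenhoupt
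weights in $x$ cannot be admitted in this generality, by a counterexample in
\cite{DR}.
\end{remark}

\begin{example}
Corollary \ref{cor} gives all the estimates, including that of $Lu$, for every
symmetric $\nu$, however lacunary or anisotropic. For each $T$ it also gives them
for the gamma process, where $d=1$ and $\psi=\log(1-i\xi)$. For
$\nu(dy)=1_{y>0}\,y^{-2}dy$ we have $\re\psi=\pi|\xi|/2$ and
$\im\psi=\xi\log|\xi|+c\xi$. Here $u$ gains a full derivative over $f$, but the
estimate of $Lu$ is false.
\end{example}

\begin{example}\label{exDR}
The nondegeneracy assumption of \cite{DR} is
\[
\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\nu_t(dy)\ge N_0|\xi|^\sigma .
\]
It gives $\re\psi_t\ge N_0|\xi|^\sigma/3$, and so $\mathbf A(|\xi|^\sigma,N_0/3)$.
The upper bound and the cancellation condition of \cite{DR} serve here only to
give admissibility and the bound $|\psi_t|\le K|\xi|^\sigma$ needed for \eqref{Lu}.
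Theorem \ref{det} adds mixed norms and weights in time, in every dimension.
\end{example}

\begin{example}
Condition $\mathbf A$ allows exponents that are degenerate at every instant. Let
$\psi\in\Lv_0$ be an exponent on $\R^n$ with $\re\psi(\eta)\ge|\eta|^\sigma$,
$0<\sigma\le2$. Consider the kinetic equation
\[
\partial_tu+y\cdot\nabla_xu=-\psi(D_y)u+f,\qquad u(0)=0,\qquad (x,y)\in\R^{2n}.
\]
The function $u(t,x+ty,y)$ solves \eqref{eq} with
$\psi_t(\xi,\eta)=\psi(\eta-t\xi)$ and $\lambda=0$. With
$h=(t-r)|\xi|^{\sigma/(1+\sigma)}$,
\[
\int_r^t|\eta-\ell\xi|^\sigma d\ell\ge\frac{2^{-\sigma}}{1+\sigma}h^{1+\sigma}
\ge\frac h{12}-1 .
\]
Thus $\mathbf A(|\xi|^{\sigma/(1+\sigma)},1/12)$ holds, and
$|(-\Delta_x)^{\sigma/(2+2\sigma)}u|_{L_p(E)}\le C(p)|f|_{L_p(E)}$. For stable-like
operators this estimate, together with regularity in $y$, is due to Chen and
Zhang \cite{CZ}.
\end{example}

\section{Auxiliary results}

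\subsection{Interpolation in a slit disc}

Let $0<\theta<1$ and $1<p_0,q_0<\infty$, let $w>0$ be a weight, and suppose that
\begin{equation}\label{exps}
\frac1p=\frac{1-\theta}{p_0}+\frac\theta2,\qquad
\frac1q=\frac{1-\theta}{q_0}+\frac\theta2,\qquad
w_0=w^{q_0/(q(1-\theta))}.
\end{equation}
Let $(X_0,X,X_1)$ be one of the triples
\[
(L_{p_0},L_p,L_2),\qquad \big(L_{q_0}(w_0;L_{p_0}),\,L_q(w;L_p),\,L_2(E)\big).
\]

\begin{lemma}\label{slit}
Let $\cT(\zeta)$, $|\zeta|<2$, be an analytic family of bounded operators on
$X_1$. Assume that
\begin{align*}
|\cT(\zeta)f|_{X_1}&\le M|f|_{X_1}&&\text{for }|\zeta|\le1,\ f\in X_1,\\
|\cT(\zeta)f|_{X_0}&\le M|f|_{X_0}&&\text{for }\zeta\in[0,1],\ f\in X_0\cap X_1.
\end{align*}
Then $|\cT'(0)f|_X\le2\theta^{-2}M|f|_X$ for $f\in X\cap X_1$.
\end{lemma}

\begin{proof}
Put $\zeta(\varsigma)=-\tan^2(\pi\varsigma/4)$ on the strip $0\le\re\varsigma\le1$.
Since
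\begin{equation}\label{trig}
|\sin(\alpha+i\beta)|^2=\sin^2\alpha+\sinh^2\beta,\qquad
|\cos(\alpha+i\beta)|^2=\cos^2\alpha+\sinh^2\beta,
\end{equation}
we have $|\zeta(\varsigma)|\le1$ on the strip. Also
$\zeta(iy)=\tanh^2(\pi y/4)\in[0,1)$ for real $y$. Hence the bounded analytic
family $\cT(\zeta(\varsigma))$ has norm at most $M$ on $X_0$ when
$\re\varsigma=0$, and on $X_1$ when $\re\varsigma=1$. Stein's interpolation
theorem \cite{St56}, applied to the vertical translates of this family, gives
\begin{equation}\label{oncurve}
|\cT(\zeta(\theta+iy))f|_X\le M|f|_X,\qquad y\in\R,\ f\in X\cap X_1 .
\end{equation}

For the second triple this is the same three lines argument, with the following
test functions. It suffices to take $F=w^{1/q}f$ to be a step function vanishing
where $w\notin(\varepsilon,\varepsilon^{-1})$. Let $p(\varsigma),q(\varsigma)$ be
given by \eqref{exps} with $\varsigma$ in place of $\theta$. One uses
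\[
f_\varsigma=w_0^{(\varsigma-1)/q_0}\,\operatorname{sgn}F\,|F|^{p/p(\varsigma)}
|F(t)|_p^{\,q/q(\varsigma)-p/p(\varsigma)},
\]
and the corresponding family in the dual space.

As $y$ runs over $\R$, the point $\tan(\pi(\theta+iy)/4)$ moves from $-i$ to $i$
within the right half plane. So $\zeta(\theta+iy)$ describes a closed curve
$\mathcal C$ from $1$ to $1$ in the closed unit disc, winding once around $0$. By
\eqref{trig}, with $\alpha=\pi\theta/4$,
\[
\frac1{2\pi}\int_{\mathcal C}\frac{|d\zeta|}{|\zeta|^2}
\le\frac1\pi\int_\R\frac{\cosh\beta\,d\beta}{(\sin^2\alpha+\sinh^2\beta)^{3/2}}
=\frac2{\pi\sin^2\alpha}\le\frac2{\theta^2}.
\]
The claim follows from \eqref{oncurve} and Cauchy's formula
$\cT'(0)=\frac1{2\pi i}\int_{\mathcal C}\cT(\zeta)\zeta^{-2}d\zeta$.
\end{proof}

\subsection{Imaginary powers and quotients of exponents}

For $\lambda>0$ and $\re a>0$ let
\[
k_a(h)=1_{h>0}\,h^{a-1}e^{-\lambda h}/\Gamma(a).
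\]
Then
\begin{equation}\label{ka}
\int_0^\infty k_a(h)e^{-h\zeta}dh=(\lambda+\zeta)^{-a}\quad(\re\zeta\ge0),\qquad
k_a*k_b=k_{a+b},\qquad hk_a=ak_{a+1}.
\end{equation}

\begin{lemma}\label{scalar}
Let $w\in A_q$, and let $a=\delta+i\gamma$ with $0<\delta\le1$, $\gamma\in\R$.
Convolution in $t$ with $k_a$ has norm at most
\[
C(p,q,[w]_{A_q})\,\lambda^{-\delta}(1+|\gamma|)e^{\pi|\gamma|/2}
\]
on $L_q(\R,w\,dt;L_p)$.
\end{lemma}

\begin{proof}
The symbol $m(y)=(\lambda+iy)^{-a}$ satisfies
$|m(y)|+|ym'(y)|\le(2+|\gamma|)\lambda^{-\delta}e^{\pi|\gamma|/2}$. By the weighted
Mikhlin--Marcinkiewicz theorem \cite{Kur}, a symbol with $|m|+|ym'|\le1$ is a
multiplier on $L_p(\R,w\,dt)$ for each $w\in A_p$, with a bound depending on $p$
and $[w]_{A_p}$. Integration in $x$ gives the case $q=p$. Other values of $q$
follow from Rubio de Francia's extrapolation theorem \cite[Chapter 7]{Du}, applied
to the pairs $(|k_a*f(t)|_p,|f(t)|_p)$.
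\end{proof}

The next lemma is known \cite{CW,Co}. We give the proof to show that the constants
depend only on $p$.

\begin{lemma}\label{bip}
\textup{(i)} If $\psi\in\Lv$ and $\psi(0)>0$, then
\[
|\psi^{i\gamma}|_{\cM_p}\le C(p)(1+|\gamma|)e^{\pi|\gamma|/2},\qquad\gamma\in\R.
\]

\textup{(ii)} If $\phi\in\Lv_0$ is real and $\phi\not\equiv0$, then $\phi>0$ a.e.,
and $|\phi^{i\gamma}|_{\cM_p}\le C(p)e^{\vartheta|\gamma|}$ with
$\vartheta=\vartheta(p)<\pi/2$. Moreover,
$|(h\phi)^\alpha e^{-h\phi}|_{\cM_p}\le C(p,\alpha)$ for $h,\alpha>0$.
\end{lemma}

\begin{proof}
(i) Let $\lambda=\psi(0)$, and let $Z$ be a L\'evy process with exponent
$\psi-\lambda$. Take $a=\delta-i\gamma$ with $0<\delta\le1$, and let $M$ be the
bound in Lemma \ref{scalar} for $q=p$, $w=1$. For $v\in L_p$ put
\[
G(t)=1_{[0,n]}(t)\,\tau_{Z_t}v,\qquad
v_\ell=\int_0^\ell k_a(h)\,\E\tau_{Z_h}v\,dh .
\]
For $0\le t\le n$, the conditional expectation of $\int k_a(h)G(t+h)dh$ given
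$(Z_r)_{r\le t}$ is $\tau_{Z_t}v_{n-t}$. By Jensen's inequality and Lemma
\ref{scalar} with time reversed,
\[
\int_0^n|v_{n-t}|_p^p\,dt\le M^p\,\E\int|G(t)|_p^p\,dt=M^pn|v|_p^p .
\]
By \eqref{ka}, $v_\ell\to\psi^{-a}(D)v$ in $L_p$ as $\ell\to\infty$. Dividing by
$n$ and letting $n\to\infty$ gives $|\psi^{-a}|_{\cM_p}\le M$. Now let
$\delta\to0$.

(ii) The zeros of $\phi$ form a proper closed subgroup of $\R^d$, which is a null
set. Applying (i) to $\phi+\varepsilon$ and letting $\varepsilon\to0$, we see that
the bound in (i) holds for $\phi$ and every $p$. Since $|\phi^{i\gamma}|_{\cM_2}=1$,
the Riesz--Thorin theorem lowers the exponent below $\pi/2$. The last claim follows
from Stirling's formula and the Mellin inversion formula
\begin{equation}\label{mellin}
(h\phi)^\alpha e^{-h\phi}
=\frac1{2\pi}\int_\R\Gamma(\alpha-i\gamma)h^{i\gamma}\phi^{i\gamma}d\gamma .
\qedhere
\end{equation}
\end{proof}

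\subsubsection{Proof of Theorem \ref{quot}}

By scaling $\chi$ we may take $K=1/2$, and by duality $p>2$. Suppose first that
$\psi(0)>0$, so that $\re\psi>0$ everywhere. Put $m=\chi/\psi$ and
\[
m_\zeta=(1+\zeta m)^i,\qquad|\zeta|<2,
\]
using principal branches. Since $\re(1+\zeta m)>0$, the family $m_\zeta$ is
analytic in $L_\infty$ and is bounded by $e^{\pi/2}$.

For $\zeta\in[0,1]$, both $\psi$ and $\psi+\zeta\chi$ belong to $\Lv$ and have
positive real part. Their arguments thus differ by less than $\pi$, and
\[
m_\zeta=(\psi+\zeta\chi)^i\,\psi^{-i}.
\]
Lemma \ref{bip}(i) gives $|m_\zeta|_{\cM_{2p}}\le C(p)$ for these $\zeta$. Apply
Lemma \ref{slit} to $\cT(\zeta)=m_\zeta(D)$, with $p_0=2p$ and $\theta=1/(p-1)$.
As $\cT'(0)=im(D)$, we get $|m|_{\cM_p}\le C(p)$.

In general $|\psi|\le|\psi+\varepsilon|$, so
$|\chi/(\psi+\varepsilon)|_{\cM_p}\le C(p)$ for every $\varepsilon>0$. Hence
$|\chi(D)v|_p\le C(p)|\psi(D)v+\varepsilon v|_p$ for $v\in\mathcal S$, and by
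\eqref{crude} for $v\in W^2_p$. Both claims follow as $\varepsilon\to0$. \qed

\subsection{A square function estimate}

The following lemma is a parabolic Littlewood--Paley inequality of Krylov's type
\cite{Kr}. Its abstract form is the stochastic maximal regularity theorem of
\cite{NVW}. We give a direct proof, using the Mellin transform as in \cite{Co}.

\begin{lemma}\label{square}
Let $p\ge2$, let $V$ be a Hilbert space, and let $Q_h$ be the operator with symbol
$(h\phi)^{1/2}e^{-h\phi}$. For $G\in L_p(\R^{1+d};V)$,
\[
\int_{\R^{1+d}}\left(\int_0^\infty|Q_hG(t-h)(x)|_V^2\frac{dh}h\right)^{p/2}dx\,dt
\le C(p)|G|^p_{L_p(\R^{1+d};V)} .
\]
\end{lemma}

\begin{proof}
Let $W(h;r,x)=Q_hG(r)(x)$. We use the version given by \eqref{mellin}, which is
smooth in $h$ for a.e.\ $(r,x)$. Put $\Theta=|W|_V^2+|h\partial_hW|_V^2$. By
Plancherel's theorem in the variable $\log h$, and since
$|\Gamma(\frac12-i\gamma)|^2=\pi/\cosh\pi\gamma$,
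\[
\Xi(r,x):=\int_0^\infty\Theta\,\frac{dh}h
=\frac12\int_\R\frac{1+\gamma^2}{\cosh\pi\gamma}\,
|\phi^{i\gamma}(D)G(r)(x)|_V^2\,d\gamma .
\]
Minkowski's inequality and Lemma \ref{bip}(ii) give
$|\Xi|_{L_{p/2}}\le C(p)|G|^2_{L_p}$.

By the one-dimensional Sobolev inequality,
$|W(h)|_V^2\le C\int_h^{2h}\Theta(\ell)\,d\ell/\ell$. Let $\beta\ge0$ have norm one
in $L_{(p/2)'}(\R^{1+d})$, and let $\beta^*$ be its Hardy--Littlewood maximal
function in the time variable. Then
\begin{align*}
&\iint\int_0^\infty|W(h;t-h,x)|_V^2\,\beta(t,x)\frac{dh}h\,dx\,dt\\
&\qquad\le C\iint\int_0^\infty\Theta(\ell;r,x)
\left(\int_{\ell/2}^\ell\beta(r+h,x)\frac{dh}h\right)\frac{d\ell}\ell\,dx\,dr
\le C\iint\Xi\,\beta^*\,dx\,dr .
\end{align*}
Since $(p/2)'>1$, the last integral is at most $C(p)|G|_{L_p}^2$. Take the
supremum over $\beta$.
\end{proof}

\section{Equivalent norms of function spaces}

By Theorem \ref{quot}, the scale $H^{\phi;s}_p$ depends only on the size of
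$1+\phi$. For example, if $1+\phi$ is comparable to $1+|\xi|^\sigma$, then
$H^{\phi;s}_p$ is the classical Bessel potential space of order $\sigma s$.

\begin{proposition}\label{spaces}
\textup{(i)} Let $\phi_1,\phi_2\in\Lv_0$ be real and let $s\ne0$. The spaces
$H^{\phi_1;s}_p$ and $H^{\phi_2;s}_p$ coincide, with equivalent norms, if and only
if $(1+\phi_1)/(1+\phi_2)$ is bounded above and away from zero.

\textup{(ii)} $B^{s+1-1/p}_{pp}$ is the real interpolation space
$(H^s_p,H^{s+1}_p)_{1-1/p,p}$.

\textup{(iii)} Let $\nu$ satisfy the assumptions of \cite[Theorem 1]{MP}, and let
$\phi$ be the real part of its exponent. Then $B^{s+1-1/p}_{pp}$ is the space
$B^{\nu;s+1-1/p}_{pp}$ of \cite{MP}, with an equivalent norm.
\end{proposition}

\begin{proof}
(i) Let $m=(1+\phi_1)/(1+\phi_2)$. Equivalence of the norms means that
$m^{\pm s}\in\cM_p$, and this forces $m^{\pm1}\in L_\infty$. Conversely, if
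$m^{\pm1}$ are bounded, they belong to $\cM_p$ by Theorem \ref{quot}. Together with
Lemma \ref{bip}(i), this gives $|m^{j+i\gamma}|_{\cM_p}\le C_je^{4|\gamma|}$ for
integers $j$. Apply the three lines theorem to
$e^{\zeta^2}\int(m^\zeta(D)v)v'dx$, with $v,v'\in\mathcal S$. It shows that all real
powers of $m$ are in $\cM_p$.

In (ii) and (iii) we may take $s=0$, since $J^s$ is an isomorphism in each of the
scales involved (see \cite[Proposition 1]{MP} for the spaces defined there). Put
$\theta=1-1/p$.

(ii) By Lemma \ref{bip}(ii), $e^{-t\phi(D)}$ is a bounded analytic semigroup on
$L_p$. Its generator has domain $H^1_p$. For any such semigroup $e^{-tA}$, the norm
of $(L_p,D(A))_{\theta,p}$ is equivalent to
$|v|_p+(\int_0^\infty|t^{1-\theta}Ae^{-tA}v|_p^p\,dt/t)^{1/p}$; see
\cite[Section 1.14.5]{Tr}. This is \eqref{besov}.

(iii) Let $\varphi_j$, $j\ge0$, be the Littlewood--Paley system of \cite{MP}, with
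base $n>1$. Put $a_j=\nu(|y|>n^{-j})$ and $b_j=|\varphi_j*v|_p$. By Lemma 1 of
\cite{MP}, $a_{j+l}/a_j$ lies between $cn^{\alpha l}$ and $Cn^{2l}$ for $l\ge0$,
with some $\alpha>0$. By Proposition 1 of \cite{MP},
\[
|v|_{H^1_p}\asymp\Big|\Big(\sum_ja_j^2|\varphi_j*v|^2\Big)^{1/2}\Big|_p,\qquad
|v|^p_{B^{\nu;\theta}_{pp}}\asymp\sum_j(a_j^\theta b_j)^p .
\]
The first equivalence shows that the $K$-functional of $(L_p,H^1_p)$ satisfies
\[
c\sup_j(1\wedge ta_j)b_j\le K(t,v)\le C\sum_j(1\wedge ta_j)b_j .
\]
The kernel $(1\wedge ta_j)(ta_j)^{-\theta}$ has bounded sums in $j$ and bounded
integrals against $dt/t$. So Schur's test gives
$\int_0^\infty(t^{-\theta}K(t,v))^p\,dt/t\le C\sum_j(a_j^\theta b_j)^p$. The reverse
inequality follows by integrating over the intervals $[1/a_j,2/a_j]$, which have
bounded overlap. As $\mathcal S$ is dense in both spaces, (iii) follows from (ii).
\end{proof}

We call $g,f,\Phi$ \emph{smooth inputs} if, for every $j$, their $W^j_p$ norms are
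$p$-integrable over $\Omega$, $\Omega\times(0,T)$ and $\Omega\times(0,T)\times U$
respectively, and $\Phi$ vanishes for $z$ outside a set of finite $\Pi$-measure.

Let $U_n\uparrow U$ with $\Pi(U_n)<\infty$, and let $\eta_n$ be a smooth
approximate identity on $\R^d$. For data as in Theorem \ref{main} with $s=0$,
\begin{equation}\label{approx}
g_n=\eta_n*g,\qquad f_n=\eta_n*f,\qquad\Phi_n=1_{U_n}\,\eta_n*\Phi
\end{equation}
are smooth inputs. They converge to $g,f,\Phi$ in all the norms appearing in
\eqref{top} and \eqref{low}. This follows by dominated convergence, because the
operators defining those norms commute with convolutions.

\section{Proof of the main results}

\subsection{Existence and uniqueness for smooth inputs}\label{smooth}

Let $\psi_t$ be admissible. The cone $\Lv_0$ is the cone of continuous negative
definite functions vanishing at $0$. So \eqref{crude} implies that
$\int_r^t\psi_\ell\,d\ell\in\Lv_0$. Hence $\exp(-\int_r^t\psi_\ell\,d\ell)$ is the
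characteristic function of an $\mathcal F_t$-measurable random probability measure
$\mu_{r,t}$. Put
\[
P^\psi_{r,t}v=\int\tau_yv\,\mu_{r,t}(dy).
\]
These operators are contractions on each $W^j_p$. They are strongly continuous in
$(r,t)$, and $P^\psi_{\ell,t}P^\psi_{r,\ell}=P^\psi_{r,t}$. For $v\in W^{j+2}_p$,
\begin{equation}\label{evol}
e^{-\lambda(t-r)}P^\psi_{r,t}v
=v+\int_r^t(L_\ell-\lambda)e^{-\lambda(\ell-r)}P^\psi_{r,\ell}v\,d\ell
\quad\text{in }W^j_p .
\end{equation}
For $v\in\mathcal S$ this is checked by the Fourier transform, and it extends by
\eqref{crude}.

For smooth inputs,
$\E\int_0^T\!\int_U|\Phi|_{W^j_p}\,(N(dr,dz)+\Pi(dz)dr)<\infty$. Therefore
\begin{equation}\label{F}
F(dr)=g\,\delta_0(dr)+f(r)\,dr+\int_U\Phi(r,z)\tilde N(dr,dz)
\end{equation}
is a.s.\ a $W^j_p$-valued measure of finite variation on $[0,T]$, for every $j$.
Given a scalar kernel $k$, we define pathwise
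\[
S^\psi_kF(t)=\int_{[0,t]}k(t-r)P^\psi_{r,t}F(dr),
\]
whenever the integral converges absolutely. For $k(h)=e^{-\lambda h}$ we write
simply $S^\psi F$. We identify $f$ with the measure $f(r)dr$, and set
$R_\lambda f=S^\psi f$ for $f\in L_1(0,T;L_p)$.

\begin{lemma}\label{exist}
Problem \eqref{eq} with $s=0$ has at most one solution. For smooth inputs,
$u=S^\psi F$ is a solution, and it is c\`adl\`ag in every $W^j_p$.
\end{lemma}

\begin{proof}
The process $u=S^\psi F$ is adapted. By \eqref{evol} and Fubini's theorem,
$u(t)=F([0,t])+\int_0^t(L_\ell-\lambda)u(\ell)d\ell$ in every $W^j_p$. This proves
the second claim.

Let $v$ be the difference of two solutions, and let $\hat\eta\in C_0^\infty$. By
\eqref{crude} and Bernstein's inequality,
\[
|\eta*v(t)|_p\le\int_0^t(C_\eta\|\psi_\ell\|+\lambda)\,|\eta*v(\ell)|_p\,d\ell .
\]
Gronwall's lemma gives $\eta*v=0$ for each such $\eta$. Hence $v=0$.
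\end{proof}

We now adapt the random translation argument of \cite{KP}. Let $\mathcal Z$ be the
class of predictable $\R^d$-valued step processes $Z$ with $Z_0=0$. For
$Z\in\mathcal Z$ put $F^Z(dr)=\tau_{-Z_r}F(dr)$. This is the measure \eqref{F} for
the smooth inputs $g$, $\tau_{-Z_r}f(r)$ and $\tau_{-Z_r}\Phi(r,z)$. These have the
same norms as $g,f,\Phi$ in all the spaces of Section 2.

\begin{lemma}\label{shift}
Let $\varrho\in\Lv_0$ be nonrandom and independent of time.

\textup{(i)} Let $F$ be given by smooth inputs. Let $\mathcal N(h)$ denote either
$(\E\int_0^Th^p\,dt)^{1/p}$ or $(\E\sup_{t\le T}h^p)^{1/p}$. Then
\[
\mathcal N\big(|S^{\psi+\varrho}F|_p\big)
\le\sup_{Z\in\mathcal Z}\mathcal N\big(|S^\varrho F^Z|_p\big).
\]

\textup{(ii)} Let $\psi_t$ be nonrandom, $k\in L_1(0,T)$ and $w\in A_q$. The norm
of $S^\psi_k$ on $L_q(w;L_p)$ is at most that of $S^0_k$, the convolution in time
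with $k$.
\end{lemma}

\begin{proof}
Let $t_l=lT/n$. Put $[t]=t_l$ for $t\in(t_l,t_{l+1}]$, and $[0]=0$. By the
representation of probability kernels \cite[Lemma 3.22]{Ka}, there are
$\mathcal F_{t_l}\otimes\mathcal B([0,1])$-measurable maps $Y_l$ such that
$Y_l(\omega,\cdot)$ has law $\mu_{t_{l-1},t_l}(\omega)$ under Lebesgue measure. For
$y\in[0,1]^n$ let
\[
Z^{n,y}_t=\sum_{l=1}^nY_l(\omega,y_l)1_{t>t_l}.
\]
Then $Z^{n,y}\in\mathcal Z$, and it is nonrandom if $\psi_t$ is. For $r\le t$, the
law of $Z^{n,y}_t-Z^{n,y}_r$ under $dy$ is $\mu_{[r],[t]}$. By Fubini's theorem,
\[
\int_{[0,1]^n}\tau_{Z^{n,y}_t}\,S^\varrho_kF^{Z^{n,y}}(t)\,dy
=\int_{[0,t]}k(t-r)e^{-(t-r)\varrho(D)}P^\psi_{[r],[t]}F(dr).
\]
As $n\to\infty$, the right side tends to $S^{\psi+\varrho}_kF(t)$ in $L_p$, by
dominated convergence. Thus
\[
|S^{\psi+\varrho}_kF(t)|_p\le\liminf_{n\to\infty}
\int_{[0,1]^n}\big|S^\varrho_kF^{Z^{n,y}}(t)\big|_p\,dy .
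\]
In case (i) this holds a.s.\ for all $t$. In case (ii) we take $\varrho=0$ and
$F=f\in L_q(w;L_p)\subset L_1(0,T;L_p)$, and it holds for a.e.\ $t$. Both claims now
follow from Fatou's lemma and Minkowski's inequality.
\end{proof}

\subsection{Estimate of $R_\lambda f$, proof of Theorem \ref{det}}

(i) Multiplying $\chi$ by $\kappa/2$, we may assume that $\kappa=2$. Let
$X=L_q(w;L_p)$. The norm of $X$ is lower semicontinuous under convergence in
distributions. Also $R_\lambda f\in C([0,T];L_p)$ depends continuously on $\lambda$
and on $f\in X$, and increasing $\lambda$ preserves $\mathbf A$. So we may assume
that $\lambda>0$ and $f\in X\cap L_2(E)$.

We first choose $\theta$ in \eqref{exps}. By the reverse H\"older inequality
\cite[Chapter 7]{Du}, $w^{1+\varepsilon}\in A_q$ for some $\varepsilon>0$. Take
$\theta$ so small that $1<p_0,q_0<\infty$ and
\[
\frac{q_0}{1-\theta}\le(1+\varepsilon)q,\qquad
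\frac{q_0'}{1-\theta}\le(1+\varepsilon)q'.
\]
Jensen's inequality then gives $w_0\in A_{q_0}$. The number $\theta$ and a bound for
$[w_0]_{A_{q_0}}$ depend only on $p,q,[w]_{A_q}$, as do the constants $C$ below. Put
$X_0=L_{q_0}(w_0;L_{p_0})$.

Let $0<\delta\le1$. By Lemmas \ref{scalar} and \ref{shift}(ii), for every nonrandom
admissible family $\psi'$,
\begin{equation}\label{powers}
S^{\psi'}_{k_{\delta\pm i}}\ \text{ has norm at most }C\lambda^{-\delta}
\text{ on }X\text{ and on }X_0 .
\end{equation}
For $|\zeta|<2$ define $\cT(\zeta)$ by
\[
\widehat{\cT(\zeta)f}(t,\xi)=\int_0^tk_{\delta+i}(t-r)
\left[e^{-\zeta(t-r)\chi(\xi)}-1\right]e^{-\int_r^t\psi_\ell(\xi)d\ell}
\hat f(r,\xi)\,dr .
\]
Put $h=t-r$. We have
\[
|k_{\delta+i}(h)|\le CT^\delta h^{-1}e^{-\lambda h},\qquad
|e^{-\zeta h\chi}-1|\le|\zeta|h|\chi|e^{|\zeta|h|\chi|}.
\]
By $\mathbf A(\chi,2)$, the modulus of the kernel is therefore at most
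\[
CT^\delta|\zeta|\,|\chi(\xi)|\,e^{-(2-|\zeta|)h|\chi(\xi)|}.
\]
By the theorems of Young and Plancherel, $\cT(\zeta)$ has norm at most
$CT^\delta|\zeta|/(2-|\zeta|)$ on $L_2(E)$. The same majorant and Morera's theorem
show that it is analytic in $|\zeta|<2$.

For $\zeta\in[0,1]$ the family $\psi_t+\zeta\chi$ is admissible, and
\[
\cT(\zeta)=S^{\psi+\zeta\chi}_{k_{\delta+i}}-S^\psi_{k_{\delta+i}} .
\]
By \eqref{powers}, this operator has norm at most $C\lambda^{-\delta}$ on $X_0$.
Lemma \ref{slit} now shows that $\cT'(0)$ has norm at most
$C(T^\delta+\lambda^{-\delta})$ on $X$.

By \eqref{ka}, $\cT'(0)=-(\delta+i)\chi(D)S^\psi_{k_{1+\delta+i}}$. The evolution
property of $P^\psi$ gives $S^\psi_{k_a}S^\psi_{k_b}=S^\psi_{k_{a+b}}$. Hence
\[
\cT'(0)\,S^\psi_{k_{\delta-i}}f=-(\delta+i)\chi(D)S^\psi_{k_{1+2\delta}}f ,
\]
and another use of \eqref{powers} gives
\[
|\chi(D)S^\psi_{k_{1+2\delta}}f|_X\le C(T^\delta+\lambda^{-\delta})\lambda^{-\delta}|f|_X .
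\]
As $\delta\to0$, $k_{1+2\delta}\to k_1$ in $L_1$. So
$S^\psi_{k_{1+2\delta}}f\to R_\lambda f$ in $L_2(E)$, and (i) follows.

(ii) Let $h$ and $h'$ have norm one in $L_q(0,T)$ and $L_{q'}(0,T)$. The operator
$v\mapsto\int_0^Th'(t)\chi(D)R_\lambda(h\otimes v)(t)\,dt$ has norm at most $M$ on
$L_p$. It is a Fourier multiplier with a continuous symbol, so the symbol is bounded
by $M$ at every point. Thus, for each fixed $\xi$, the operator
\[
h\longmapsto\chi(\xi)\int_0^t
\exp\Big\{-\int_r^t[\lambda+\psi_\ell(\xi)]d\ell\Big\}h(r)\,dr
\]
has norm at most $M$ on $L_q(0,T)$.

Let $I\subset[0,T]$ be an interval, and put
$\Lambda(I)=\int_I[\lambda+\re\psi_\ell(\xi)]d\ell\ge0$. Testing with
$h(r)=1_I(r)\exp\{-i\int_0^r\im\psi_\ell(\xi)d\ell\}$ gives
\[
|\chi(\xi)|\,e^{-\Lambda(I)}|I|^{1+1/q}(q+1)^{-1/q}\le M|I|^{1/q}.
\]
Since $(q+1)^{1/q}\le2$, we get $\Lambda(I)\ge1$ whenever $|\chi(\xi)||I|=2eM$. An
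interval $[r,t]$ contains at least $(t-r)|\chi(\xi)|/(2eM)-1$ nonoverlapping
intervals of that length. This is $\mathbf A(\chi,1/(2eM))$. \qed

\subsection{Estimates for the initial value and the noise}

Here and in the rest of the paper, terms with the subscript $2,p$ are present only
for $p\ge2$.

\begin{lemma}\label{apriori}
Assume $\mathbf A(\phi,\kappa)$. For smooth inputs, $u=S^\psi F$ satisfies
\eqref{top} and \eqref{low} with $s=0$. Moreover,
\begin{equation}\label{sup}
\E\sup_{t\le T}|u(t)|_p^p\le C(p,T)\Big[|f|^p_{\bL_p(E)}+|g|^p_{\bL_p}
+|\Phi|^p_{\bL_{p,p}(E)}+|\Phi|^p_{\bL_{2,p}(E)}\Big].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: estimates \eqref{low} and \eqref{sup}.} By Lemma \ref{shift}(i) with
$\varrho=0$, it is enough to treat $\psi=0$. Then
$u(t)=\int_{[0,t]}e^{-\lambda(t-r)}F(dr)$. The terms of \eqref{low} with $f$ and $g$
come from Young's inequality. For the stochastic term, apply \eqref{kunita} at fixed
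$(t,x)$ and integrate over $E$. Young's inequality in time, with the kernels
$e^{-p\lambda h}$ and $e^{-2\lambda h}$, produces the factors $\rho$ and
$\rho^{p/2}$ in the $p$-th power of the norm. This proves \eqref{low}. Integration
by parts gives $\sup_t|u(t)|_p\le2\sup_t|F([0,t])|_p$, so \eqref{sup} follows from
\eqref{stochint}.

By Theorem \ref{det}(i) with $q=p$ and $w=1$, applied for a.e.\ fixed $\omega$, the
part $R_\lambda f$ of $u$ satisfies \eqref{top}. In the remaining steps we may
therefore take $f=0$.

\emph{Step 2: the exponent $\kappa\phi$.} Put
$A_h=\phi(D)e^{-\kappa h\phi(D)}$. Then
\[
\phi(D)S^{\kappa\phi}F(t)=e^{-\lambda t}A_tg
+\int_{(0,t]}\!\int_Ue^{-\lambda(t-r)}A_{t-r}\Phi(r,z)\tilde N(dr,dz).
\]
By \eqref{besov} and a change of variable,
\begin{equation}\label{trace}
\int_0^\infty|A_hv|_p^p\,dh\le\kappa^{-1}|v|^p_{B^{1-1/p}_{pp}} .
\end{equation}
This bounds the term with $g$. In the second term the integrand is predictable for
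each fixed $t$. By \eqref{kunita}, the $p$-th power of the $\bL_p(E)$ norm of that
term is at most $C\,\E(I_1+1_{p\ge2}I_2)$, where
\begin{align*}
I_1&=\int_0^T\!\int_0^t\!\int_U|A_{t-r}\Phi(r,z)|_p^p\,\Pi(dz)\,dr\,dt,\\
I_2&=\int_E\left(\int_0^t|A_h\Phi(t-h)(x)|^2_{L_2(U)}dh\right)^{p/2}dx\,dt .
\end{align*}
By \eqref{trace}, $\E I_1\le\kappa^{-1}|\Phi|^p_{\bB^{1-1/p}_{p,pp}(E)}$.

For $I_2$, put $G=(1-J^{-1})^{1/2}J^{1/2}\Phi$, extended by zero for
$t\notin[0,T]$. The binomial series shows that $(1-J^{-1})^{1/2}$ is convolution
with a measure of total variation at most $2$. We have
$A_h\Phi=(\kappa h)^{-1/2}Q_{\kappa h}G$. Lemma \ref{square}, applied to the
exponent $\kappa\phi$ and $V=L_2(U)$, gives
$\E I_2\le C\kappa^{-p/2}|\Phi|^p_{\bH^{1/2}_{2,p}(E)}$. Thus $S^{\kappa\phi}F$
satisfies \eqref{top}.

\emph{Step 3: the exponent $\psi_t$.} Let $v=S^{\psi+\kappa\phi}F$. Apply Lemma
\ref{shift}(i) to the measure $\phi(D)F$, with $\varrho=\kappa\phi$, and apply Step 2
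to each $F^Z$. It follows that $v$ satisfies \eqref{top}.

The difference $u-v$ vanishes at $t=0$ and solves
\[
d(u-v)=\left[(L_t-\lambda)(u-v)+\kappa\phi(D)v\right]dt .
\]
By Lemma \ref{exist}, applied pathwise, $u-v=R_\lambda(\kappa\phi(D)v)$. Theorem
\ref{det}(i) gives
\[
|\phi(D)(u-v)|_{L_p(E)}\le C(p)|\phi(D)v|_{L_p(E)}\quad\text{a.s.}
\]
Hence $u$ satisfies \eqref{top}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The operator $J^s$ commutes with $L_t$ and with both integrals in the equation. So
we may take $s=0$. Uniqueness is contained in Lemma \ref{exist}.

Let $u_n$ be the solutions with the smooth inputs \eqref{approx}. By Lemma
\ref{apriori}, applied to differences, $u_n$ is a Cauchy sequence in $\bH^1_p(E)$
and in the norm $(\E\sup_t|\cdot|_p^p)^{1/p}$. Its limit $u\in\bH^1_p(E)$ is adapted
and c\`adl\`ag in $L_p$, and it satisfies \eqref{top} and \eqref{low}. By
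\eqref{crude},
\[
\int_0^T|L_t(u_n-u)|_{W^{-2}_p}dt
\le C\sup_t|u_n-u|_p\int_0^T\|\psi_t\|dt\longrightarrow0
\]
in probability. The stochastic integrals converge by \eqref{stochint}. So $u$ solves
\eqref{eq}.

Suppose that $|\psi_t|\le K\phi+K_0$. Since $K\phi+K_0\in\Lv$, Theorem \ref{quot}
gives $|L_tv|_p\le C(p)|K\phi(D)v+K_0v|_p$ for $v\in W^2_p$. By mollification this
holds for $v\in H^1_p$. This gives \eqref{Lu} and proves Theorem \ref{main}.

In Corollary \ref{cor}, condition $\mathbf A(\re\psi,1)$ is obvious. The sufficiency
statements follow from \eqref{top}--\eqref{Lu}, with $K_0=0$ in the second one. For
necessity take $g=0$, $\Phi=0$ and nonrandom $f$, and let $M$ bound the norm of
$LR_\lambda$ on $L_p(E)$. Theorem \ref{det}(ii), with $\chi=\psi$, $r=0$ and $t=T$,
gives
\[
|\psi|\le2eM\left(\lambda+T^{-1}+\re\psi\right).
\]
If $M$ does not depend on $T$ and $\lambda$, take $\lambda=0$ and let $T\to\infty$.
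\qed

\section{Appendix}

\subsection{Stochastic integral}

For a predictable scalar function $H$ with $\E\int_0^T\!\int_U|H|\,d\Pi\,dr<\infty$,
\begin{multline}\label{kunita}
\E\sup_{t\le T}\Big|\int_0^t\!\int_UH\,\tilde N(dr,dz)\Big|^p\\
\le C(p)\,\E\left[\int_0^T\!\int_U|H|^p\,d\Pi\,dr
+1_{p\ge2}\Big(\int_0^T\!\int_U|H|^2\,d\Pi\,dr\Big)^{p/2}\right].
\end{multline}
For $p\ge2$ this is Kunita's inequality \cite[Theorem 2.11]{Kun}. For $p<2$ it
follows from the Burkholder--Davis--Gundy inequality and the embedding
$\ell_p\subset\ell_2$.

For a smooth input $\Phi$, the pathwise integral in \eqref{F} agrees at each $x$ with
the It\^o integral. Integrating \eqref{kunita} in $x$ and using H\"older's inequality
in time, we get
\begin{equation}\label{stochint}
\E\sup_{t\le T}\Big|\int_0^t\!\int_U\Phi\,\tilde N(dr,dz)\Big|_p^p
\le C(p,T)\left[|\Phi|^p_{\bL_{p,p}(E)}+|\Phi|^p_{\bL_{2,p}(E)}\right].
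\end{equation}
By the approximation \eqref{approx}, the integral extends to all $\Phi$ for which the
right side is finite. The extension is a c\`adl\`ag $L_p$-valued process satisfying
\eqref{stochint}. For general $s$ the integral is defined as
$J^{-s}\int_0^t\!\int_UJ^s\Phi\,\tilde N(dr,dz)$. This is the construction used in
the Appendix of \cite{MP}.

\end{document}
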